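\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\epsi}{\varepsilon}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Pb}{\textup{(P$_b$)}}
\newcommand{\Mb}{\textup{(M$_b$)}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand*{\thetheorem}{\Roman{theorem}}
\newtheorem*{main}{Main Results}

\title{Deformational rigidity of Liouville metrics\\ under arbitrary conformal perturbations}
\author{Claude}
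\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in dimension $d\ge3$ a conformal deformation of a Liouville metric on the torus, linear or analytic in its parameter, consists of Liouville metrics as soon as it keeps the rational invariant tori. This holds for every $C^2$ Liouville metric and every perturbation. Henheik had proved it for trigonometric polynomial perturbations of nearly flat or generic analytic metrics. For smooth metrics with no flat direction we also find all first-order integrable deformations outside the conformal class. In dimension two, we prove that a generic $C^2$ Liouville metric is rigid under all smooth linear conformal perturbations, and that first-order rigidity fails at every smooth non-flat one.
\\[2mm]
\textbf{AMS Classes (2020):} 37J35, 37J39, 37J40, 53D25, 70H06.
\end{abstract}

\section{Introduction}
Consider on $\T^d=\R^d/\Z^d$ a \emph{Liouville metric}
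\begin{equation}\label{eq:liou}
\D s^2=\rho_0(x)\,|\D x|^2\,,\qquad \rho_0(x)=f_1(x^1)+\dots+f_d(x^d)>0\,,
\end{equation}
with $f_j\in C^2(\T)$. Its geodesic flow is integrable, and every homology class without a zero entry carries an invariant torus filled with closed geodesics. We ask which deformations
\begin{equation}\label{eq:pert}
\D s^2_\epsi=\big(\rho_0(x)+\epsi U(x)\big)\,|\D x|^2
\end{equation}
keep these \emph{rational tori}. This happens when $U$ is \emph{separable}, that is, a sum of functions of one coordinate each.

Henheik \cite{H} proved the converse, for every $d\ge2$, under two restrictions. First, $U$ has to be a trigonometric polynomial in each variable $x^j$ for which $f_j$ is not constant. Second, each $f_j$ has to be either nearly constant, in terms of the degree of $U$, or analytic with amplitude outside a null set. Removing these restrictions is the first open problem listed in \cite[Section~5]{H}. We solve it for $d\ge3$, and in part for $d=2$.

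\begin{main}
Let $\rho_0$ be as in \eqref{eq:liou}.
\begin{itemize}
\item[(i)] If $d\ge3$ and the family \eqref{eq:pert} keeps the rational tori, then $U$ is separable. Here $U$ need only be continuous, and nothing further is assumed of the $f_j$. The same rigidity holds for conformal families that are analytic in $\epsi$.
\item[(ii)] If $d\ge3$ and the $f_j$ are smooth and non-constant, then the smooth variations of the metric, conformal or not, that keep the rational tori to first order are spanned by changes of coordinates, St\"ackel variations, and $\binom d3$ further explicit variations.
\item[(iii)] If $d=2$ and $(f_1,f_2)$ is $C^2$-generic, then the persistence of one rational torus forces a smooth $U$ to be separable. If instead $\rho_0$ is smooth and non-constant, there are non-separable $U$ that keep all rational tori to first order.
\end{itemize}
\end{main}

The persistence of a torus makes the resonant Fourier coefficients of $U$ vanish in the angle coordinates of that torus. The difficulty is that these coordinates change from torus to torus and can be far from the coordinates $x$. However, they depend holomorphically on the separation constants, whatever the regularity of the $f_j$, and they tend to $x$ at complex infinity. For $d\ge3$ a resonance holds along a continuum of tori, so one can try to continue the vanishing to infinity along the complexified resonance set. Branch cuts, which correspond to librating motions, may stand in the way. The main part of our proof shows that the resonant coefficients have zero boundary values on these cuts. The maximum principle then gives vanishing on every component of the resonance set.

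We state the theorems in Section~\ref{sec:main}, compare them with earlier work in Section~\ref{sec:earlier}, and prove them in Section~\ref{sec:proofs}. Section~\ref{sec:outlook} lists what remains open. Two appendices contain a perturbation lemma and the properties of the complex angle coordinates. First we fix notation.

\subsection{Invariant tori of a Liouville metric}\label{subsec:tori}
Write
\[
\rho_0=e+V_1(x^1)+\dots+V_d(x^d)\,,\qquad e>0\,,\quad V_j\in C^2(\T)\,,\quad \min V_j=0\,.
\]
By the Maupertuis principle, the geodesics are reparametrized orbits of the vector field $X=p\cdot\partial_x+\frac12\nabla\rho_0\cdot\partial_p$ on the energy level $\{|p|^2=\rho_0(x)\}$. The functions $I_j=p_j^2-V_j(x^j)$ are first integrals, and their sum is $e$ on this level. Each point of
\[
\mathcal Z=\big\{z\in(\R\setminus\{0\})^d: z_1^2+\dots+z_d^2=e\big\}
\]
labels an invariant graph $p=p(x,z)$ on which $I_j=z_j^2$. The graph, its frequencies and its angle coordinates are given by
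\begin{equation}\label{eq:angles}
\begin{gathered}
p_j(x^j,z_j)=z_j\sqrt{1+V_j(x^j)/z_j^2}\,,\\
\frac1{\omega_j(z_j)}=\int_0^1\frac{\D y}{p_j(y,z_j)}\,,\qquad
\theta_j(x^j,z_j)=\omega_j(z_j)\int_0^{x^j}\frac{\D y}{p_j(y,z_j)}\,,
\end{gathered}
\end{equation}
and the motion on it is $\dot\theta=\omega(z)$. Each $\omega_j$ is odd and is an increasing diffeomorphism of $(0,\infty)$ (Lemma~\ref{lem:angles}). Hence for $b\in(\R\setminus\{0\})^d$ there is exactly one $z(b)\in\mathcal Z$ for which $\omega(z(b))$ is a positive multiple of $b$. It depends continuously on $b$ and $\rho_0$.

Let $\cB$ be the set of primitive vectors in $\Z^d$ with no zero entry. For $b\in\cB$, the graph labelled by $z(b)$ is the \emph{$b$-torus}. All its orbits are closed and have homology class $b$.

\section{Main results}\label{sec:main}
\subsection{Definitions and assumptions}
We call $k\in\Z^d$ \emph{mixed} if at least two of its entries are non-zero. A continuous function $U$ is separable if and only if $\hat U(k)=0$ for all mixed $k$.

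For a continuous function $\rho>0$ on $\T^d$ and $b\in\cB$, we express the presence of a rational torus as follows.
\begin{itemize}
\item[\textbf{(P$_b$)}] The distance from $x$ to $x+b$ in $(\R^d,\rho\,|\D x|^2)$ does not depend on $x$.
\end{itemize}
This holds whenever the unit cotangent bundle contains an invariant Lipschitz Lagrangian graph filled with closed orbits of class $b$. Indeed, such a graph is $\{p=\nabla S\}$ with $S\in C^{1,1}(\R^d)$ and $|\nabla S|^2=\rho$. Every curve from $x$ to $x+b$ has length at least $S(x+b)-S(x)$, which is constant, and equality holds only along the orbit through $x$. In particular, every $C^2$ Liouville metric satisfies \Pb{} for all $b\in\cB$.

The linearization of \Pb{} at $\rho_0$ is a Melnikov condition on a continuous function $h(x,p)$.
\begin{itemize}
\item[\textbf{(M$_b$)}] The integral $\oint h\,\D t$ is the same for all closed orbits of $X$ in the $b$-torus.
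\end{itemize}
By Lemma~\ref{lem:pert}, if $\rho_0+\epsi_\nu U$ satisfies \Pb{} for some sequence $0\ne\epsi_\nu\to0$, then $U$ satisfies \Mb. The sequence may depend on $b$, and no expansion of the perturbed torus in $\epsi$ is assumed.

\subsection{Results}
\begin{theorem}\label{thm:1}
Let $d\ge3$ and $U\in C(\T^d)$. If $U$ satisfies \Mb{} for all but finitely many $b\in\cB$, then $U$ is separable. In particular, $U$ is separable if, for all but finitely many $b\in\cB$, the metrics \eqref{eq:pert} satisfy \Pb{} along a sequence $0\ne\epsi_\nu\to0$.
\end{theorem}

Since no Liouville metric is excluded, this has the following nonlinear consequences.

\begin{theorem}\label{thm:2}
Let $d\ge3$.
\begin{itemize}
\item[(a)] Let $\mathcal K\subset C(\T^d)$ be compact and contain no separable function. There are $\delta>0$ and a finite set $B\subset\cB$ with the following property. If $\sigma\in C^2(\T^d)$ is separable, $\|\sigma-\rho_0\|_{C^0}<\delta$, $0<|\epsi|<\delta$ and $U\in\mathcal K$, then $\sigma+\epsi U$ violates \Pb{} for some $b\in B$.
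\item[(b)] Let $\epsi\mapsto\rho_\epsi>0$ be a real-analytic map from an open interval containing $0$ into $C^2(\T^d)$. Suppose that, for all but finitely many $b\in\cB$, \Pb{} holds along a sequence $0\ne\epsi_\nu\to0$. Then every $\rho_\epsi$ is separable.
\end{itemize}
\end{theorem}

Next we leave the conformal class. Write the first variation of the metric as $\rho_0h$, where $h(x,\cdot)$ is a quadratic form. The first variation of the length of a closed geodesic is then $\frac12\oint h(x,p)\,\D t$, so the first-order condition is again \Mb.

\begin{theorem}\label{thm:3}
Let $d\ge3$, and let all $V_j$ be $C^\infty$ and non-constant. A quadratic form $h(x,p)$ with $C^\infty$ coefficients satisfies \Mb{} for all but finitely many $b\in\cB$ if and only if, on the energy level,
\begin{equation}\label{eq:class}
h=X(v\cdot p)+\sum_{i,j}\varphi_{ij}(x^j)\,I_i+\sum_{i<j<l}\gamma_{ijl}\,X(p_ip_jp_l)
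\end{equation}
for some $v\in C^\infty(\T^d,\R^d)$, $\varphi_{ij}\in C^\infty(\T)$ and $\gamma_{ijl}\in\R$.
\end{theorem}

The first term in \eqref{eq:class} is an infinitesimal change of coordinates. The second is the variation of the St\"ackel Hamiltonian $e^{-1}\sum_iK_i$, where the $K_i$ are defined by $p_j^2=\sum_i(\delta_{ij}+V_j/e+\epsi\varphi_{ij})K_i$. The third is independent of the other two: averaging the coefficient of $p_ip_l$ in $h$ over all variables but $x^j$ gives $\frac12\gamma_{ijl}V_j'$.

Our last theorem includes dimension two.

\begin{theorem}\label{thm:4}\leavevmode
\begin{itemize}
\item[(a)] Let $d\ge2$ and $U\in C(\T^d)$. Let $k$ be mixed with $\hat U(k)\neq0$, and let $b\in\cB$ be orthogonal to $k$. The set of $\mu\in[0,\infty)^d$ for which $U$ satisfies \Mb{} with respect to $e+\sum_j\mu_jV_j$ lies in the zero set of a real-analytic function that does not vanish at $\mu=0$. In particular, it is a null set and misses a neighborhood of $0$.
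\item[(b)] Let $d=2$. For $\rho_0$ in a residual set of positive separable $C^2$ functions, every $U\in C^{11}(\T^2)$ that satisfies \Mb{} for one $b\in\cB$ is separable.
\item[(c)] Let $d=2$, and let $\rho_0$ be $C^\infty$ and non-constant. The space of $U\in C^\infty(\T^2)$ that satisfy \Mb{} for all $b\in\cB$ has infinite dimension modulo separable functions.
\end{itemize}
\end{theorem}

Part (c) shows that the first assertion of Theorem~\ref{thm:1} needs $d\ge3$.

\section{Earlier rigidity results}\label{sec:earlier}
\subsection{Metrics on the torus}
For constant $\rho_0$, Theorem~\ref{thm:1} is Poincar\'e's observation on resonant Fourier coefficients \cite{Poincare}; see also \cite[Theorem~I]{H} and, for twist maps, Arnaud, Massetti and Sorrentino \cite{AMS}.

The closest results are Theorems II--IV of Henheik \cite{H} (numbered as in the arXiv version). From that paper we take the reduction to \Mb{} and the idea of using analytic dependence on the amplitudes $\mu_j$. His hypothesis involves only the tori with $b$ orthogonal to a frequency of $U$, whereas Theorem~\ref{thm:1} uses all but finitely many $b\in\cB$, as does the conjecture in \cite[Section~2]{H}. Theorem~\ref{thm:4}(a) uses just one of his tori. It extends his theorems to non-analytic $V_j$ and to arbitrary $U$, with a smallness threshold and a null set that depend on $U$. In Theorem~\ref{thm:4}(b) the exceptional set does not depend on $U$, and in Theorem~\ref{thm:1} there is none.

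In their study of isospectral deformations on $\T^2$, Henheik, Kaloshin, Li and Vig \cite{HKLV} apply the method of \cite{H} order by order to families that are analytic in $\epsi$. They assume that the $f_j$ are generic analytic functions and that the Taylor coefficients are trigonometric polynomials. Theorem~\ref{thm:2}(b) rests on the same order-by-order principle. They also continue action integrals to complex separation constants, in order to compare two Liouville metrics. On the flexible side, Corsi and Kaloshin \cite{CK} give non-separable metrics on $\T^2$ that are integrable in a cone of directions.

\subsection{Billiards and integral geometry}
The corresponding problem for ellipses was solved by Avila, De Simoi and Kaloshin \cite{ADK} and by Kaloshin and Sorrentino \cite{KS}. Koval \cite{Koval} and Huang \cite{Huang} use analytic continuation to treat smaller families of caustics. Popov and Topalov \cite{PT} study the injectivity of averages over invariant tori of Liouville billiard tables.

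Two devices in our proof are classical in other settings. Recovering $\hat U(k)$ from large isotropic complex vectors is familiar from Calder\'on's inverse problem \cite{SU}. Extending a series with polynomial coefficients away from a real interval goes back to Bernstein's work on separate analyticity.

\section{Proofs}\label{sec:proofs}
Theorems~\ref{thm:1}--\ref{thm:3} are proved in three stages. We write \Mb{} as the vanishing of holomorphic functions on real resonance sets, continue this vanishing to complex infinity, and read off ordinary Fourier coefficients there.

\subsection{Resonant coefficients at complex infinity}
Let $m_j=\sqrt{\max V_j}$ and $\Sigma_j=\C\setminus\I[-m_j,m_j]$. The formulas \eqref{eq:angles}, with the principal square root, define holomorphic functions of $z_j\in\Sigma_j$. If $V_j\equiv0$, we instead put $\Sigma_j=\C$, $p_j=\omega_j=z_j$ and $\theta_j=x^j$, so there is no cut. A point $z_j$ of the cut is \emph{regular} if $-z_j^2$ is a regular value of $V_j$. The properties of these functions are collected in Lemma~\ref{lem:angles}.

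Let $h(x,p)$ be a polynomial of degree at most $D$ in $p$ with continuous coefficients. For $k\in\Z^d$ put
\begin{equation}\label{eq:Fk}
F_k(z)=\int_{[0,1]^d}h\big(x,p(x,z)\big)\prod_{j=1}^d\E^{-2\pi\I k_j\theta_j}\,\D\theta_j\,,\qquad \D\theta_j=\frac{\omega_j(z_j)\,\D x^j}{p_j(x^j,z_j)}\,.
\end{equation}
By Lemma~\ref{lem:angles}(a), $F_k$ is holomorphic on $\prod_j\Sigma_j$ and $|F_k(z)|\le C_k(1+|z|)^D$. Condition \Mb{} says that $F_k(z(b))=0$ for all $k\ne0$ orthogonal to $b$.

Suppose that $d\ge3$ and that \Mb{} holds for all but finitely many $b\in\cB$. For $k\neq0$, the rational directions remain dense in $k^\perp$ after finitely many are removed. By continuity,
\begin{equation}\label{eq:res}
F_k(z)=0\qquad\text{whenever}\quad k\ne0\,,\quad z\in\mathcal Z\,,\quad k\cdot\omega(z)=0\,.
\end{equation}
We say that a function \emph{vanishes in the direction $\zeta$} if it has zeros $z^\nu$ with $z^\nu/R_\nu\to\zeta$ for some $R_\nu\to+\infty$.

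\begin{prop}\label{prop:main}
Let $d\ge3$, assume \eqref{eq:res}, and let $k$ be mixed.
\begin{itemize}
\item[(a)] Suppose $k_d=0$. Let $\eta\in(\R\setminus\{0\})^{d-1}$ be a unit vector with $\sum_{j<d}k_j\eta_j=0$. Then $F_k$ vanishes in both directions $\zeta=(\eta,\pm\I)$.
\item[(b)] Suppose that all $k_j>0$ and that one of $V_1,V_2,V_3$ is non-constant. Fix $z_4,\dots,z_d>0$ with $\sum_{j\ge4}z_j^2<e$. Then $F_k(\,\cdot\,,z_4,\dots,z_d)$ vanishes in every direction $\zeta\in\C^3\setminus\{0\}$ with $\sum_{j\le3}\zeta_j^2=\sum_{j\le3}k_j\zeta_j=0$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of part (a)]
For $t>0$ and $j<d$, define a real $z_j$ by $\omega_j(z_j)=t\eta_j$. The map $t\mapsto E=\sum_{j<d}z_j^2$ is an analytic diffeomorphism of $(0,\infty)$. So the $z_j$ are analytic functions of $E$. They extend holomorphically, with $\Re z_j\ne0$, to a union $\mathcal N$ of discs centered at the points of $(0,\infty)$. On the connected set $\mathcal N\setminus[e,\infty)$, put $z_d=\sqrt{e-E}\in\Sigma_d$. The holomorphic function $F_k(z(E))$ vanishes on $(0,e)$ by \eqref{eq:res}, and hence everywhere. Now let $E\to+\infty$ sufficiently close to the real axis, from above or from below.
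\end{proof}

\subsection{Proof of Proposition \ref{prop:main}(b)}
Put $e'=e-\sum_{j\ge4}z_j^2>0$, $\kappa=\sum_{j\ge4}k_j\omega_j(z_j)\ge0$ and
\[
\lambda=k_1\omega_1(z_1)+k_2\omega_2(z_2)+\kappa\,.
\]
We work on the quadric $z_1^2+z_2^2+z_3^2=e'$ in $\Sigma_1\times\Sigma_2\times\Sigma_3$. The aim is to show that $F_k$ vanishes on its whole subset
\[
\mathcal C=\{\lambda+k_3\omega_3(z_3)=0\}\,,
\]
which we do not assume to be connected. The functions $\omega_j(z_j)-z_j$ are bounded, and
\begin{equation}\label{eq:lagrange}
(k_1^2+k_2^2)(z_1^2+z_2^2)=(k_1z_1+k_2z_2)^2+(k_2z_1-k_1z_2)^2\,.
\end{equation}
Therefore, on the quadric,
\begin{equation}\label{eq:bound}
|z_1|+|z_2|\le C\,(1+|\lambda|+|z_3|)\,.
\end{equation}
Write $y=x^3$, $V=V_3$ and $c=z_3^2=e'-z_1^2-z_2^2$. Let $F^{(n)}$ be the function \eqref{eq:Fk} with $k_3$ replaced by $n\in\Z$. Integrating over all variables but $y$, and using $p_3^2=c+V$, we get
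\begin{equation}\label{eq:AB}
F^{(n)}=\int_0^1\big(A+p_3B\big)\,\E^{-2\pi\I n\theta_3}\,\D\theta_3\,.
\end{equation}
Here $A,B\in C(\T)$ depend holomorphically on $(z_1,z_2)$, and they depend neither on $n$ nor on the sign of $z_3$.

\medskip\noindent\textbf{\underline{Step (i).}} We make $z_1$ and $z_2$ complex while $z_3$ stays real.

\begin{lem}\label{lem:step1}
Let $n\ne0$. Then $F^{(n)}$ vanishes at every point of the quadric with $\Re z_1>0$, $\Re z_2>0$, $c\in(0,e')$, $nz_3<0$ and $\lambda+n\omega_3(z_3)=0$.
\end{lem}
\begin{proof}
Write $a'=e'-a-c$, and let $\mathcal D$ be the set of $(a,c)\in\C^2$ with $a,a',c\notin(-\infty,0]$. We regard $F^{(n)}$ as a function on $\mathcal D$ through $z=(\sqrt a,\sqrt{a'},-\operatorname{sgn}(n)\sqrt c)$. With $\Omega_j(a)=\omega_j(\sqrt a)$, the resonance condition reads
\[
r(a,c):=k_1\Omega_1(a)+k_2\Omega_2(a')+\kappa-|n|\,\Omega_3(c)=0\,.
\]
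Let $Z$ be the union of the irreducible components of $\{r=0\}$ on which $F^{(n)}$ does not vanish identically. It is closed in $\mathcal D$. At a real zero of $r$ we have $\partial_cr<0$, so $\{r=0\}$ is locally the complexification of a real arc. On this arc $F^{(n)}=0$ by \eqref{eq:res}. Thus $Z$ has no real point.

Suppose that $Z$ has a point with $c\in(0,e')$. Let $c_*\in[0,e')$ be the infimum of such $c$, and take $(a_\nu,c_\nu)\in Z$ with real $c_\nu\to c_*$. The $a_\nu$ are non-real, and they are bounded by \eqref{eq:bound}. So we may assume $a_\nu\to a_*$ and $a'_\nu\to a'_*$. The imaginary part of $r=0$ gives
\[
k_1\frac{\Im\Omega_1(a_\nu)}{\Im a_\nu}=k_2\frac{\Im\Omega_2(a'_\nu)}{\Im a'_\nu}\,.
\]
If $a_*\in(-\infty,0]$, then $a_*'>0$ and the right side stays bounded, while the left side diverges by Lemma~\ref{lem:angles}(c). The case $a_*'\in(-\infty,0]$ is excluded in the same way. Since $\Re\Omega_j>0$, $\kappa\geq0$ and $\Omega_3(0+)=0$, the real part of $r=0$ now gives $c_*>0$. Hence $(a_*,c_*)\in Z$.

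The function $r(\cdot,c_*)$ has a connected domain and is not identically zero, by \eqref{eq:bound}. So $c$ is non-constant, and therefore open, on a component of $Z$ through $(a_*,c_*)$. It then takes real values slightly below $c_*$ on $Z$, a contradiction.
\end{proof}

\noindent\textbf{\underline{Step (ii).}} In Steps (ii) and (iii) we assume that $V$ is non-constant. For $s=u+p_3v$, the transport equation $p_3\partial_ys+2\pi\I\lambda s=A+p_3B$, imposed for both signs of $p_3$, becomes
\begin{equation}\label{eq:system}
(L_c+2\pi\I\lambda)(u,v)=(A,B)\,,\qquad L_c(u,v):=\big((c+V)v'+\tfrac12V'v,\ u'\big)\,.
\end{equation}
This system makes sense even when $z_3$ is on the cut, and we now solve it there. Put
\[
\mathcal X_c=\{(z_1,z_2)\in\Sigma_1\times\Sigma_2: z_1^2+z_2^2=e'-c\}\,.
\]

\begin{lem}\label{lem:step2}
Let $c\in(-\max V,0)$. Then \eqref{eq:system} has a solution $u,v\in C^1(\T)$ for all $(z_1,z_2)$ in a non-empty open subset of $\mathcal X_c$.
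\end{lem}
\begin{proof}
\emph{Expansion at infinity.} Let $c$ be complex for the moment, and put $w=1/\lambda$ and $\xi_j=wz_j$. The definitions of $c$ and $\lambda$ become
\[
\xi_1^2+\xi_2^2=e'w^2-cw^2\,,\qquad \sum_{j=1,2}k_j\xi_j\,\frac{\omega_j(z_j)}{z_j}=1-\kappa w\,,
\]
where $\omega_j(z_j)/z_j$ is a holomorphic function of $w^2/\xi_j^2$ with value $1$ at $0$. At $(w,cw^2)=(0,0)$ this system has the solution
\[
(\xi_1,\xi_2)=(k_1+\I k_2,\ k_2-\I k_1)/(k_1^2+k_2^2)\,,
\]
with Jacobian $2\I$. The implicit function theorem gives $\xi_1,\xi_2$ as holomorphic functions of $(w,cw^2)$ near the origin, with positive real parts. This defines $z_j(\lambda,c)$ for bounded $c$ and large $|\lambda|$. The quantities $wp_j$, $\theta_j$, $\partial_{x^j}\theta_j$ for $j=1,2$, and $w^2(c+V)$, are holomorphic in $(w,cw^2)$. Hence so are $w^DA$ and $w^DB$. It follows that
\[
\lambda^{-D}(A,B)=\sum_{m\ge0}\big(A_m(c),B_m(c)\big)\lambda^{-m}\,,
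\]
where $A_m,B_m$ are \emph{polynomials} in $c$ of degree at most $m/2$ with coefficients in $C(\T)$. Their norms grow at most exponentially in $m$, uniformly for bounded $c$.

Let $J=[e'/3,2e'/3]$. Choose a connected open set $\mathcal O$ with compact closure in $\Sigma_3$ that contains both square roots of every $c\in J$. On $\mathcal O$, $|\omega_3|$ is bounded below. Put $\lambda_n=-n\omega_3(z_3)$. There is $n_0$ such that, for $|n|\ge n_0$,
\[
F^{(n)}\big(z_1(\lambda_n,z_3^2),\,z_2(\lambda_n,z_3^2),\,z_3\big)
\]
is a holomorphic function of $z_3\in\mathcal O$. If $z_3^2\in J$ and $nz_3<0$, then $\lambda_n>0$ and Lemma~\ref{lem:step1} applies. So this function vanishes on all of $\mathcal O$.

\emph{Solution for $c\in J$.} Let $c\in J$ and $z_3=\pm\sqrt c$, so that $\theta=\theta_3$ is a real coordinate on $\T$. Put $\phi_m=A_m+p_3B_m$. All constants below are uniform in $c\in J$. We have $\|\phi_m\|_{C^0}\le C_0^{m+1}$, and by enlarging $n_0$ we may assume $|\lambda_n|\ge2C_0$ for $|n|\ge n_0$. In terms of Fourier coefficients with respect to $\theta$, we have just shown that
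\begin{equation}\label{eq:vanish}
\sum_{l\ge0}\hat\phi_l(n)\,\lambda_n^{-l}=0\qquad\text{for }|n|\ge n_0\,.
\end{equation}
Define distributions $s_m$ in the variable $\theta$ by $s_0=0$ and
\begin{equation}\label{eq:rec}
2\pi\I\,s_{m+1}=\phi_m-\omega_3\,\partial_\theta s_m\,.
\end{equation}
Then $2\pi\I\,\hat s_{m+1}(n)=\sum_{l\le m}\lambda_n^{m-l}\hat\phi_l(n)$. For the finitely many $|n|<n_0$, this grows at most exponentially in $m$. For $|n|\ge n_0$ it equals $-\sum_{l>m}\lambda_n^{m-l}\hat\phi_l(n)$ by \eqref{eq:vanish}, and its $\ell^2$ norm over these $n$ is at most
\[
\sum_{l>m}(2C_0)^{m-l}C_0^{l+1}=C_0^{m+1}\,.
\]
So $\|s_m\|_{L^2}$ grows at most exponentially. By \eqref{eq:rec} the same holds for $\|\partial_\theta s_m\|_{L^2}$, and hence for $\|s_m\|_{C^0}$. Using \eqref{eq:rec} once more, we get $s_m\in C^1(\T)$ with an exponential bound in $C^1$.

Write the functions $s_m$ for the two signs of $z_3$ as $u_m\pm\sqrt{c+V}\,v_m$, and put $Y_m(c)=(u_m,v_m)$. Since $\omega_3\partial_\theta=p_3\partial_y$, we obtain $Y_0=0$ and
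\begin{equation}\label{eq:recY}
2\pi\I\,Y_{m+1}=(A_m,B_m)-L_cY_m\,,\qquad \|Y_m(c)\|_{C^1}\le C_1^{m}\qquad(c\in J)\,.
\end{equation}

\emph{Passage to the cut.} By induction, $Y_m$ is a polynomial in $c$ of degree at most $m$ with coefficients in $C^1(\T)^2$. Indeed, the recursion makes $Y_{m+1}$ a polynomial with continuous coefficients. Its values on $J$ are $C^1$, so by interpolation its coefficients are $C^1$ too. The recursion therefore holds for all $c$.

By Bernstein's inequality, a polynomial $P$ of degree at most $m$ with values in a normed space satisfies $\|P(c)\|\le C_2^m\max_J\|P\|$, where $C_2$ depends only on $c$ and $J$. Hence, for the given $c\in(-\max V,0)$ and all large $|\lambda|$, the series $\lambda^D\sum_mY_m(c)\lambda^{-m}$ converges in $C^1$. By \eqref{eq:recY}, it solves \eqref{eq:system} at the point $(z_1(\lambda,c),z_2(\lambda,c))$. These points fill an open subset of $\mathcal X_c$.
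\end{proof}

\noindent\textbf{\underline{Step (iii).}} We deduce that $F_k|_{\mathcal C}$ has zero boundary values.

\begin{lem}\label{lem:step3}
Let $z^\nu\in\mathcal C$ converge to $z^*\in\C^3$, where $z_3^*$ lies on the cut. Suppose that every coordinate of $z^*$ that lies on its cut is regular. Then $F_k(z^\nu)\to0$.
\end{lem}
\begin{proof}
By passing to subsequences, we may assume that each such coordinate is approached from one side. Then $\lambda$, $A$, $B$, $\omega_3$ and $F_k$ converge, by Lemma~\ref{lem:angles}(d). Let $p$ be the limit of $p_3$, and put $c=(z_3^*)^2$ and $\tau(y)=\int_0^y\D y'/p(y')$. The function $p^2=c+V$ has an even number $N\ge2$ of zeros on $\T$, all simple. Call them $y_0<y_1<\dots<y_N=y_0+1$, and put $\tau_l=\tau(y_l)$. The increments $\tau_l-\tau_{l-1}$ are non-zero, and they are alternately real and imaginary.

Suppose that $(u,v)$ is a $C^1$ solution of \eqref{eq:system} at some point of $\mathcal X_c$. Integrate the derivative of $(u\pm pv)\E^{\pm2\pi\I\lambda\tau}$ over $[y_{l-1},y_l]$. With $U_l=u(y_l)$ and $U_N=U_0$, this gives
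\begin{equation}\label{eq:finite}
U_l\,\E^{\pm2\pi\I\lambda\tau_l}-U_{l-1}\,\E^{\pm2\pi\I\lambda\tau_{l-1}}=\pm\int_{y_{l-1}}^{y_l}(A\pm pB)\,\E^{\pm2\pi\I\lambda\tau}\,\frac{\D y}p\,,\qquad 1\le l\le N\,.
\end{equation}
We regard \eqref{eq:finite} as $2N$ linear equations in $N$ unknowns.

For $\lambda\ne0$ the coefficient matrix has rank $N$. Indeed, the two equations with index $l$ have determinant $\pm2\I\sin(2\pi\lambda(\tau_l-\tau_{l-1}))$, which cannot vanish for both a real and an imaginary increment. So a solution of the homogeneous system has some $U_l=0$, and then all $U_l=0$.

The minors of order $N+1$ of the augmented matrix are holomorphic on $\mathcal X_c$, and they vanish on an open set by Lemma~\ref{lem:step2}. In the coordinate $z_1+\I z_2$, the surface $\mathcal X_c$ is $\C\setminus\{0\}$ with at most four disjoint compact segments of the axes removed. It is thus connected, and the minors vanish identically.

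Since $(z_1^*)^2+(z_2^*)^2=e'-c>0$, if one of $z_1^*,z_2^*$ lies on its cut, then the other is real and non-zero. So $(z_1^*,z_2^*)$ can be approached within $\mathcal X_c$ from the given side, and the minors vanish for the limiting values of $\lambda,A,B$ as well. The limiting $\lambda=-k_3\omega_3$ is non-zero. Hence \eqref{eq:finite} is solvable for these values.

Finally, add the equations with the upper sign. The left sides sum to zero, because $\lambda(\tau_N-\tau_0)=-k_3\in\Z$. By \eqref{eq:AB}, the right sides sum to $\lim F_k(z^\nu)/\omega_3$.
\end{proof}

\noindent\textbf{\underline{Step (iv).}} The set $\mathcal C$ is defined symmetrically in the indices $1,2,3$. So Lemma~\ref{lem:step3} applies to the cut of each non-constant $V_j$, $j\le3$, and \eqref{eq:bound} shows that the three numbers $1+|z_j|$ are comparable on $\mathcal C$.

For non-constant $V_j$, the map $z_j=\frac{m_j}2(t^{-1}-t)$ identifies the punctured unit disc with $\Sigma_j$. By Sard's theorem, the non-regular points of the cut correspond to a compact null subset of the unit circle. By a theorem of Fatou \cite[Chapter~6]{Hoffman}, such a set is exactly the zero set of a function $g_j$ that is continuous on the closed disc and holomorphic inside. Put $q_j(z_j)=t^{D+1}g_j(t)$. This function is bounded and zero-free on $\Sigma_j$, is $O(|z_j|^{-D-1})$ at infinity, and tends to zero at the non-regular points of the cut. For constant $V_j$, put $q_j=1$.

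The function $G=q_1q_2q_3F_k$ tends to zero along every sequence that leaves all compact subsets of $\mathcal C$. At infinity this follows from $|F_k|\le C(1+|z|)^D$. At a finite limit point with a non-regular coordinate it follows from the choice of $q_j$. At any other finite limit point it follows from Lemma~\ref{lem:step3}.

If $G$ did not vanish on $\mathcal C$, then $|G|$ would attain a positive maximum there. By the maximum principle, $G$ would be a non-zero constant on an irreducible component, and this component would be compact. That is impossible: $\mathcal C$ is defined by two equations in an open subset of $\C^3$, so its components have positive dimension. We conclude that $F_k=0$ on $\mathcal C$.

It remains to see that $\mathcal C$ has points in the direction $\zeta$. By \eqref{eq:lagrange}, we have $\zeta_3\ne0$ and
\[
(k_2\zeta_1-k_1\zeta_2)^2=-(k_1^2+k_2^2+k_3^2)\,\zeta_3^2\ne0\,.
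\]
Substitute $z=(\xi_1,\xi_2,\zeta_3)/w$ in the two equations of $\mathcal C$, and multiply them by $w^2$ and $w$ respectively. At $w=0$ the resulting system has the solution $(\zeta_1,\zeta_2)$, with Jacobian $2(k_2\zeta_1-k_1\zeta_2)$. The implicit function theorem gives the required points as $w\downarrow0$. \qed

\subsection{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{subsec:12}
Let $h_D$ be the part of $h$ of degree $D$ in $p$, and let $\hat h_D(k;\cdot)$ be its Fourier coefficient in $x$. The conclusion of Proposition~\ref{prop:main} implies
\begin{equation}\label{eq:top}
\hat h_D(k;\zeta)=0\,,
\end{equation}
where in case (b) we extend $\zeta$ by zeros. In case (a), $R_\nu^{-D}F_k(z^\nu)$ tends to $\hat h_D(k;\zeta)$ by Lemma~\ref{lem:angles}(a). In case (b), the same limit gives
\[
\int h_D(x,\zeta)\prod_{j\le3}\E^{-2\pi\I k_jx^j}\D x^j\prod_{j\ge4}\E^{-2\pi\I k_j\theta_j}\D\theta_j=0
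\]
for $(z_4,\dots,z_d)$ in a real open set. This identity then holds on all of $\prod_{j\ge4}\Sigma_j$, and we let these variables tend to infinity.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $h=U$ and $D=0$, and let $k$ be mixed. Our hypotheses are invariant under permutations and reflections of the coordinates.

If all $V_j$ are constant, then $F_k=\hat U(k)$, which vanishes by \eqref{eq:res}. So suppose that some $V_j$ is non-constant. If $k$ has a zero entry, we may assume $k_d=0$. A vector $\eta$ as in Proposition~\ref{prop:main}(a) exists because $k$ is mixed. If $k$ has no zero entry, we may assume that all $k_j>0$ and that $V_1$ is non-constant, so Proposition~\ref{prop:main}(b) applies. In both cases \eqref{eq:top} gives $\hat U(k)=0$. The second assertion follows from Lemma~\ref{lem:pert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(a) Enumerate $\cB=\{b^1,b^2,\dots\}$. If the claim fails, then for each large $\nu$ there is a counterexample $\sigma_\nu+\epsi_\nu U_\nu$ with $\delta=1/\nu$ and $B=\{b^1,\dots,b^\nu\}$. Along a subsequence, $U_\nu\to U\in\mathcal K$. By Lemma~\ref{lem:pert}, $U$ satisfies every \Mb. This contradicts Theorem~\ref{thm:1}.

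(b) Let $\Pi$ be the projection that deletes the mixed Fourier modes. It is a linear combination of partial averages, so it is bounded on $C^2$. If $(1-\Pi)\rho_\epsi$ is not identically zero, it equals $\epsi^m(U+O(\epsi))$ with $m\ge1$, $U\ne0$ and $\Pi U=0$. Apply Lemma~\ref{lem:pert} with $\sigma_\nu=\Pi\rho_{\epsi_\nu}$ and small parameter $\epsi_\nu^m$. By Theorem~\ref{thm:1}, $U$ is separable, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
The first and third terms of \eqref{eq:class} integrate to zero over closed orbits. On the $b$-torus, $I_i$ is constant and $x^j$ makes $b_j\ne0$ full turns along each orbit. So the second term also satisfies \Mb. We prove the converse in three steps.

\medskip\noindent\textbf{\underline{Step (i).}} We claim that for mixed $k$ the form $\hat h(k;p)$ is a multiple of $|p|^2$ on $k^\perp$. Suppose first that $k_d=0$. By \eqref{eq:top} and continuity, $\hat h(k;(\eta,\pm\I))=0$ for all real unit vectors $\eta$ with $(\eta,0)\perp k$. Adding and subtracting these two identities gives the claim.

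If $k$ has no zero entry, \eqref{eq:top} gives the claim on each plane in which $k^\perp$ meets a three-dimensional coordinate subspace. Two such planes whose index triples share two indices have a real line in common, so all the multiples agree. The vectors $k_j\mathbf e_1-k_1\mathbf e_j$, $j\ge2$, form a basis of $k^\perp$, and any two of them lie in one of these planes. This proves the claim.

Thus, for mixed $k$,
\[
\hat h(k;p)=2\pi\I\,(k\cdot p)(v_k\cdot p)+u_k|p|^2\,,\qquad |k||v_k|+|u_k|\le C\,\|\hat h(k;\cdot)\|\,.
\]
For $k\ne0$ on the $j$-th axis, choose $v_k$ so that the first term accounts for all monomials containing $p_j$. The $v_k$ are the Fourier coefficients of a smooth real vector field $v$. On the energy level we have $(p\cdot\partial_x)(v\cdot p)=X(v\cdot p)-\frac12v\cdot\nabla\rho_0$, $|p|^2=\rho_0$ and $p_i^2=I_i+V_i$. After subtracting terms of the first two kinds in \eqref{eq:class}, we may therefore replace $h$ by
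\begin{equation}\label{eq:reduced}
h=U(x)+\sum_{i<l}\Big(\gamma_{il}+\sum_{j\ne i,l}q^j_{il}(x^j)\Big)p_ip_l\,,
\end{equation}
where the $\gamma_{il}$ are constants and the functions $q^j_{il}=q^j_{li}$ have mean zero.

\medskip\noindent\textbf{\underline{Step (ii).}} Let $k$ have exactly two non-zero entries, $k_i$ and $k_j$. The contribution of each quadratic term of \eqref{eq:reduced} to $F_k$ is a product of one-dimensional integrals $\langle f\rangle_m=\int f\,\E^{-2\pi\I k_m\theta_m}\D\theta_m$. If $k_m=0$, then $\langle1\rangle_m=1$ and $\langle p_m\rangle_m=\omega_m$. If $k_m\ne0$, then
\begin{equation}\label{eq:oned}
\langle1\rangle_m=0\,,\qquad \langle p_m\rangle_m=\langle p_m-z_m\rangle_m=\frac{\hat V_m(k_m)}{2z_m}+O(|z_m|^{-3})\,.
\end{equation}
By Proposition~\ref{prop:main}(a), $F_k$ vanishes in directions $\zeta$ with $(\zeta_i,\zeta_j)=(k_j,-k_i)$, whose other entries are non-zero and have arbitrary signs. In the limit we get
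\begin{equation}\label{eq:second}
0=\hat U(k)+\sum_{l\ne i,j}\frac{\zeta_l}2\left(\frac{\hat q^{\,j}_{il}(k_j)}{k_j}\hat V_i(k_i)-\frac{\hat q^{\,i}_{jl}(k_i)}{k_i}\hat V_j(k_j)\right).
\end{equation}
Varying the signs shows that each bracket vanishes, for all $k_i,k_j\ne0$. As $V_i$ and $V_j$ are non-constant, $q^j_{il}=\gamma V_j'$ and $q^i_{jl}=\gamma V_i'$ with the same constant $\gamma$. Hence $\gamma$ depends only on the set $\{i,j,l\}$. Since
\[
2X(p_ip_jp_l)=V_i'p_jp_l+V_j'p_ip_l+V_l'p_ip_j\,,
\]
subtracting terms of the third kind removes all $q^j_{il}$.

\medskip\noindent\textbf{\underline{Step (iii).}} Now $h=U+\sum_{i<l}\gamma_{il}p_ip_l$. If $k$ has exactly two non-zero entries, then $\hat U(k)=0$ by \eqref{eq:second}. If it has more, then by \eqref{eq:oned} the function $F_k$ is the same for $h$ as for $U$. Proposition~\ref{prop:main} and the limit of Section~\ref{subsec:12}, taken with $D=0$, again give $\hat U(k)=0$.

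So $U$ is separable. As $\sum_iI_i=e$, it is a term of the second kind, and we subtract it. Finally, choose $k$ supported on $\{i,l\}$ with $\hat V_i(k_i)\hat V_l(k_l)\ne0$. Then $F_k=\gamma_{il}\langle p_i\rangle_i\langle p_l\rangle_l$. Proposition~\ref{prop:main}(a) and \eqref{eq:oned} give $\gamma_{il}=0$. \qed

\subsection{Proof of Theorem \ref{thm:4}}
\textbf{\underline{Part (a).}} With $V_j$ replaced by $\mu_jV_j$, the functions \eqref{eq:angles} are real-analytic in $(z_j,\mu_j)$ near every point with real $z_j\ne0$ and $\mu_j\ge0$. The point $z(b)$ solves $\omega_j(z_j)=tb_j$ and $\sum_jz_j^2=e$, with $t>0$. This system is non-degenerate in $(z,t)$, because $\omega_j'>0$ and $z_jb_j>0$. So $z(b)$ is analytic in $\mu$. The same is then true of $F_k(z(b))$ for $h=U$, since the argument of $U$ in \eqref{eq:Fk} does not depend on $\mu$. This function vanishes whenever \Mb{} holds, and it equals $\hat U(k)$ at $\mu=0$.

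\medskip\noindent\textbf{\underline{Part (b).}} Let $\mathcal L$ be the Baire space of positive separable $C^2$ functions. Let $\mathcal K_n$ be the closure in $C^{10}$ of
\[
\{U:\|U\|_{C^{11}}\le1\,,\ \|\partial_1\partial_2U\|_{C^0}\ge1/n\}\,.
\]
It is compact, so the set $\mathcal L_{n,b}$ of $\rho_0\in\mathcal L$ for which some $U\in\mathcal K_n$ satisfies \Mb{} is closed. It suffices to approximate every smooth $\rho_0\in\mathcal L$ from outside $\mathcal L_{n,b}$.

Let $\omega$ be the frequency vector of the $b$-torus of $\rho_0$, and let $\xi_j$ be the inverse of its angle coordinate $\theta_j$. Then
\[
\rho_0(x)=\sum_{j=1,2}\omega_j^2\,\xi_j'\big(\xi_j^{-1}(x^j)\big)^2\,.
\]
Conversely, with $\omega$ fixed, this formula assigns an element of $\mathcal L$ continuously to each pair $\xi=(\xi_1,\xi_2)$ of orientation-preserving $C^3$ diffeomorphisms of $\T$. The orbits in its $b$-torus are $t\mapsto\xi(\theta+t\omega)$.

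Perturb each $\xi_j$ slightly in $C^3$, so that it is piecewise smooth and its fourth derivative has non-zero jumps exactly on a finite set $N_j$. We can arrange that $\xi(N_1\times N_2)$ is $\frac1{4n}$-dense, and that the map $P:\T^2\to\T$, $P(\theta)=b_2\theta_1-b_1\theta_2$, is injective on $N_1\times N_2$.

Suppose that $U\in\mathcal K_n$ satisfies \Mb{} for the new metric. By the chain rule, $\mathfrak m=\partial_1^5\partial_2^5(U\circ\xi)$ is a finite measure. Its atoms are those of $(\partial_1\partial_2U)\circ\xi\cdot\xi_1^{(5)}\otimes\xi_2^{(5)}$. The rest of $\mathfrak m$ consists of bounded densities on $\T^2$ and on finitely many horizontal and vertical circles, so it gives no mass to a fiber of $P$. By \Mb, the Fourier coefficients of $\mathfrak m$ vanish on $b^\perp$, that is, $P_*\mathfrak m=0$. Each fiber contains at most one atom, so $\partial_1\partial_2U=0$ on $\xi(N_1\times N_2)$. This gives $\|\partial_1\partial_2U\|_{C^0}<1/n$, a contradiction.

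\medskip\noindent\textbf{\underline{Part (c).}} Say that $V_1$ is non-constant. For real $a$, put
\[
\mathcal P_a=(a+V_1)\partial_1^2+\tfrac12V_1'\partial_1-(e-a+V_2)\partial_2^2-\tfrac12V_2'\partial_2\,.
\]
Then $\mathcal P_{a'}=\mathcal P_a+(a'-a)\Delta$. If $z\in\mathcal Z$ and $a'=z_1^2$, then $\mathcal P_{a'}=(p_1\partial_1+p_2\partial_2)(p_1\partial_1-p_2\partial_2)$, and the first factor is the derivative along the flow. So a function that lies in $\mathcal P_{a'}C^\infty(\T^2)$ for every $a'\in(0,e)$ satisfies every \Mb.

Let $J\subset(-\max V_1,0)$ be a short open interval such that $-a$ is a regular value of $V_1$ for all $a\in J$. Let $y_0<y_1<y_2\le y_0+1$ be consecutive zeros of $a+V_1$, depending smoothly on $a\in J$, with $a+V_1>0$ on $(y_0,y_1)$. Put
\[
\Lambda=2\pi\omega_2(\sqrt{e-a})\,,\qquad T(\alpha,\alpha')=\Lambda\int_\alpha^{\alpha'}\frac{\D y}{|a+V_1|^{1/2}}\,,\qquad \chi_a=\cos\big(2\pi\theta_2(\cdot,\sqrt{e-a})\big)\,,
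\]
and define a continuous function on $\T$ by
\[
\phi_a(y)=\begin{cases}\sinh T(y_1,y_2)\,\sin T(y_0,y)&\text{on }[y_0,y_1]\,,\\ \sin T(y_0,y_1)\,\sinh T(y,y_2)&\text{on }[y_1,y_2]\,,\\0&\text{elsewhere}\,.\end{cases}
\]
Away from the $y_l$ we have $((a+V_1)\phi_a')'-\frac12V_1'\phi_a'=-\Lambda^2\phi_a$. Both $\phi_a$ and $(a+V_1)\phi_a'$ are absolutely continuous, so this holds on $\T$ in the sense of distributions. Hence $\mathcal P_a(\phi_a\otimes\chi_a)=0$.

For $\beta\in C_c^\infty(J)$, the function $W_\beta=\int\beta(a)\,\phi_a\otimes\chi_a\,\D a$ is smooth. To see this, localize in $(a,x^1)$ near a zero of $s=a+V_1(x^1)$. On each side of $s=0$, $\phi_a(x^1)$ is a smooth function of $(a,|s|^{1/2})$. After $s$ is taken as the integration variable, $x^1$ enters only through $a=s-V_1(x^1)$, so we may differentiate under the integral.

For $a'\in(0,e)$ we now have
\[
\Delta W_\beta=\mathcal P_{a'}W_{\tilde\beta}\,,\qquad\tilde\beta(a)=\beta(a)/(a'-a)\,.
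\]
So $U=\Delta W_\beta$ satisfies every \Mb. Suppose that these $U$ spanned a finite-dimensional space modulo separable functions. Then so would the $W_\beta$, and also their uniform limits $\phi_a\otimes\chi_a$, $a\in J$. But the latter are linearly independent modulo separable functions. Indeed, $\chi_a$ is non-constant, and $\phi_a$ is not $C^1$ at $y_0(a)$, where all $\phi_{\tilde a}$ with $\tilde a\ne a$ are smooth. \qed

\section{Concluding remarks and outlook}\label{sec:outlook}
In dimension $d\ge3$, every Liouville metric is rigid under conformal deformations that are linear or analytic in the parameter. In dimension two the same holds for linear deformations of the mechanical system, if the tori persist on infinitely many energy levels $e\ge e_0>0$. This follows from Theorem~\ref{thm:4}(a) by scaling, since $1/e$ then plays the role of all the $\mu_j$. The following questions are not settled here.
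\begin{itemize}
\item[(i)] Let $d=2$, let $\rho_0$ be arbitrary, and suppose that \eqref{eq:pert} keeps all rational tori. Must $U$ be separable? By Theorem~\ref{thm:4}(c), a proof has to use terms of higher order in $\epsi$. We do not claim that the functions constructed there keep the tori beyond first order.
\item[(ii)] Does Theorem~\ref{thm:2}(b) hold for families that are only smooth in $\epsi$? Our proof gives no stability estimate.
\item[(iii)] For which $V_j$ are the variations $X(p_ip_jp_l)$ tangent to integrable families of metrics?
\end{itemize}

\appendix
\section{Basic perturbation lemma}
\begin{lem}\label{lem:pert}
Let $d\ge2$, $b\in\cB$ and $0\ne\epsi_\nu\to0$. Let $\sigma_\nu\in C^2(\T^d)$ be separable and let $U_\nu\in C(\T^d)$, with $\sigma_\nu\to\rho_0$ and $U_\nu\to U$ uniformly. If every $\rho_\nu=\sigma_\nu+\epsi_\nu U_\nu$ satisfies \Pb, then $U$ satisfies \Mb.
\end{lem}
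\begin{proof}
Write $\sqrt{\rho_\nu}=\sqrt{\sigma_\nu}+\epsi_\nu g_\nu$, so that $g_\nu\to U/(2\sqrt{\rho_0})$ uniformly. Fix $x$. Let $\alpha_\nu$ and $\beta_\nu$ be shortest curves from $x$ to $x+b$ for $\rho_\nu$ and $\sigma_\nu$, with respective lengths $\ell_\nu$ and $\ell'_\nu$. By minimality,
\[
\epsi_\nu\int_{\alpha_\nu}g_\nu\,|\D x|\ \le\ \ell_\nu-\ell_\nu'\ \le\ \epsi_\nu\int_{\beta_\nu}g_\nu\,|\D x|\,.
\]
Both sequences of curves are minimizing for $\rho_0$. The only minimizer for $\rho_0$ is the orbit $\Gamma_x$ through $x$ in the $b$-torus, as explained after the definition of \Pb. Parametrize all curves on $[0,1]$ with constant $\rho_0$-speed. The speeds converge, and by the Arzel\`a--Ascoli theorem the curves converge uniformly to $\Gamma_x$. Both integrals therefore converge, and
\[
\frac{\ell_\nu-\ell'_\nu}{\epsi_\nu}\longrightarrow\int_{\Gamma_x}\frac{U\,|\D x|}{2\sqrt{\rho_0}}=\frac12\oint_{\Gamma_x}U\,\D t\,.
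\]
The left side does not depend on $x$, because $\rho_\nu$ and $\sigma_\nu$ both satisfy \Pb.
\end{proof}

\section{Angle coordinates and analyticity}
We drop the index $j$ in \eqref{eq:angles}. Thus $V\in C^2(\T)$ and $\min V=0$.

\begin{lem}\label{lem:angles}\leavevmode
\begin{itemize}
\item[(a)] The functions $\omega$, $p$, $\theta$ and $\partial_x\theta$ are holomorphic in $z\in\Sigma$, the last three with values in $C([0,1])$. We have $\int_0^1|\partial_x\theta|\,\D x\le\sqrt2$, and $p-z$ and $\omega-z$ are bounded. If $V\not\equiv0$, then $\omega$ has no zeros. Near $z=\infty$, the functions $p/z$, $\omega/z$ and $\partial_x\theta$ are holomorphic in $z^{-2}$ with limit $1$, and $p=z+V/(2z)+O(|z|^{-3})$.
\item[(b)] The function $\omega$ is odd and is an increasing analytic diffeomorphism of $(0,\infty)$.
\item[(c)] The function $\Omega(a)=\omega(\sqrt a)$ has positive real part on $\C\setminus(-\infty,0]$. Moreover, $\Im\Omega(a)/\Im a\to+\infty$ as a non-real $a$ tends to a point $a_*\le0$.
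\item[(d)] As $z$ tends to a regular point of the cut from one side, $p$ and $\theta$ converge uniformly, $1/p$ converges in $L^1$, and $\omega$ has a finite non-zero limit.
\end{itemize}
\end{lem}
\begin{proof}
(a) We may assume $V\not\equiv0$. For $z\in\Sigma$, the numbers $1+V(x)/z^2$ lie on a segment that starts at $1$ and misses $(-\infty,0]$. So the values of $1/p$ lie in a sector of opening less than $\pi/2$, and
\begin{equation}\label{eq:sector}
\Big|\int_0^1\frac{\D x}p\Big|\ge\frac1{\sqrt2}\int_0^1\frac{\D x}{|p|}>0\,.
\end{equation}
This gives holomorphy, the bound on $\partial_x\theta=\omega/p$, and $|\omega|\le\sqrt2\max|p|$. The remaining statements follow by expanding the square root.

(b) Oddness is clear from \eqref{eq:angles}. For $z>0$, the function $1/\omega=\int_0^1(z^2+V)^{-1/2}\D x$ has negative derivative and tends to $0$ at infinity. It diverges as $z\to0$, because $V(x)\le C|x-x_0|^2$ near a minimum point $x_0$.

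(c) Here $p=\sqrt{a+V}$ has positive real part, and hence so does $\Omega$. Put $Q=\int_0^1|p|^{-2}(\Re p)^{-1}\D x$. By H\"older's inequality, $1/|\Omega|\le\int_0^1|p|^{-1}\D x\le Q^{1/3}$. Since $2\Re p\,\Im p=\Im a$,
\[
\frac{\Im\Omega(a)}{\Im a}=\frac{|\Omega|^2Q}2\ge\frac{Q^{1/3}}2\,.
\]
If $a_*<0$, the integrand of $Q$ tends to infinity on the non-empty open set $\{V<-a_*\}$. If $a_*=0$, it tends to $V^{-3/2}$, which is not integrable. In both cases $Q\to\infty$ by Fatou's lemma.

(d) A regular point of the cut is non-zero. On one side of it, $p=\pm\sqrt{z^2+V}$ with a fixed sign, and $\Im z^2$ also has a fixed sign. So $p$ converges uniformly. The zeros of $\Re z^2+V$ are uniformly simple, so $|p|^{-1}\le|\Re z^2+V|^{-1/2}$ is bounded in $L^{3/2}$. Hence $1/p$ converges in $L^1$. The claims on $\omega$ and $\theta$ now follow from \eqref{eq:sector}.
\end{proof}

\end{document}
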